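\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Contraction between sectional and Ricci curvature]{Contraction of hypersurfaces in hyperbolic space: between positive sectional and positive Ricci curvature}
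\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed convex hypersurfaces of $\HH$ contracting with a speed that is homogeneous of degree one and log-convex in the logarithms of the principal curvatures. We prove convergence to a round point for every such speed, with no concavity assumption, under a condition weaker than nonnegative sectional curvature. On a scale of conditions leading from sectional to Ricci curvature, we then find the exact threshold for each $k$th mean curvature flow. In particular, for $2\le k\le n-1$ no lower bound on the Ricci curvature forces contraction to a point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $M_0=X_0(M^n)$ be a smooth, closed, connected, strictly convex hypersurface of $\HH$. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=-F\nu,\qquad X(\cdot,0)=X_0 .
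\end{equation}
Here $\nu$ is the outer normal of $M_t=X(M,t)$, and the speed $F$ depends on the principal curvatures $\kappa_1\le\dots\le\kappa_n$. The model case is the $k$th mean curvature flow
\begin{equation}\label{kflow}
\frac{\partial}{\partial t}X=-E_k^{1/k}\nu,
\end{equation}
where $E_k$ is the elementary symmetric polynomial $\sigma_k$ divided by its number of terms.

In Euclidean space, \eqref{kflow} shrinks every strictly convex hypersurface to a round point. This is due to Huisken \cite{Hui84} for $k=1$, and Andrews \cite{And94,And07} proved it for a class of speeds covering all $k$. Gerhardt \cite{Ger15} obtained the analogous theorem in the sphere.

In hyperbolic space the hypothesis on $M_0$ depends on the speed. Large classes of flows were treated under the condition $\kappa_1>1$ in \cite{And94b,Yu16}. For $k=1$, Huisken \cite{Hui86} assumed $\kappa_1\sigma_1>n$, and Andrews and Chen \cite{AC17} showed that positive Ricci curvature is enough. For $k=n$, strict convexity is enough by Chen and Huang \cite{CH24}. For intermediate $k$, the best result known to us is that of Luo, Wei and Zhou \cite{LWZ}, which builds on \cite{ACW21} and applies to the following speeds.

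\begin{assumption}\label{ass}
$F$ is a smooth positive symmetric function on $\Gamma_+=(0,\infty)^n$ such that
\begin{enumerate}
\item[(i)] $\partial F/\partial\kappa_i>0$, $F$ is homogeneous of degree one, and $F(1,\dots,1)=1$;
\item[(ii)] $z\mapsto\log F(e^{z_1},\dots,e^{z_n})$ is convex on $\R^n$.
\end{enumerate}
\end{assumption}

Examples are $E_k^{1/k}$ and the power means $(\frac1n\sum\kappa_i^r)^{1/r}$ with $r>0$. It is proved in \cite{LWZ} that for $n\ge3$ a hypersurface with positive sectional curvature contracts to a point, and that the point is round if $F$ is strictly concave or $F=E_1$. The later paper \cite{LWZZ} studies quermassintegral preserving quotient flows, also under positive sectional curvature.

Two questions arise. Is concavity needed? And can positive sectional curvature be weakened to positive Ricci curvature, as it can for $k=1$? To answer them, put
\[
R_j=\kappa_1\,E_j^{1/j}(\kappa_2,\dots,\kappa_n),\qquad 1\le j\le n-1 .
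\]
Maclaurin's inequalities give
\[
R_1\ge R_2\ge\dots\ge R_{n-1}\ge\kappa_1\kappa_2 .
\]
By the Gauss equation, the least Ricci curvature is $(n-1)(R_1-1)$ and the least sectional curvature is $\kappa_1\kappa_2-1$. For $n\ge3$ the inequality $R_{n-1}\ge1$ allows negative sectional curvature, for instance at $\kappa=(\frac12,\frac12,8)$.

We say that a solution \emph{contracts to a round point} if its maximal time $T$ is finite, $M_t$ converges to a point $p$, and $u(\cdot,t)/\Theta(t)\to1$ in $C^\infty(\mathbb S^n)$ as $t\to T$. Here $u$ is the radial function of $M_t$ about $p$, and $\Theta(t)=\operatorname{arcosh}e^{T-t}$ is the radius of the spherical solution that vanishes at time $T$.

\begin{theorem}\label{thmA}
Let $n\ge2$ and let $F$ satisfy Assumption \ref{ass}. Suppose that $R_{n-1}\ge1$ on $M_0$, which is the case if $M_0$ has nonnegative sectional curvature. Then the solution of \eqref{flow} satisfies $R_{n-1}>1$ for $t>0$ and contracts to a round point.
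\end{theorem}

For \eqref{kflow} the hypothesis can be weakened further. We compare the speed with that of a tube about a geodesic, whose principal curvatures have the form $(\lambda,\lambda^{-1},\dots,\lambda^{-1})$.

\begin{theorem}\label{thmB}
Let $2\le k\le n-1$. Suppose that $M_0$ satisfies
\begin{equation}\label{tube}
E_k(\kappa_1,\kappa_2,\dots,\kappa_n)\ge E_k(\kappa_1,\kappa_1^{-1},\dots,\kappa_1^{-1}),
\end{equation}
which is the case if $R_k\ge1$. Then the solution of \eqref{kflow} satisfies \eqref{tube} strictly for $t>0$ and contracts to a round point.
\end{theorem}

For $k=1$, the strict form of \eqref{tube} is exactly the hypothesis of \cite{AC17}. The next theorem shows that $R_k$ cannot be replaced by $R_{k-1}$, even at the price of a large constant.

\begin{theorem}\label{thmC}
Let $2\le k\le n-1$ and $N>0$. There is a smooth closed strictly convex $M_0\subset\HH$ with $R_{k-1}>N$ for which the maximal smooth solution of \eqref{kflow} exists for a finite time and encloses a fixed open ball throughout. This holds even if the solution is continued past a loss of convexity, in the cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$.
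\end{theorem}

Together with \cite{AC17} for $k=1$ and \cite{CH24} for $k=n$, this gives a classification.

\begin{corollary}
Let $n\ge3$ and $1\le j,k\le n-1$. The flow \eqref{kflow} contracts every closed strictly convex hypersurface with $R_j>1$ to a round point if and only if $j\ge k$. Among $k=1,\dots,n$, positive Ricci curvature suffices exactly for $k=1$ and $k=n$.
\end{corollary}

\begin{remark}
The case $k=n-1$ shows that the index in Theorem \ref{thmA} is optimal. Optimality always refers to the scale $R_1,\dots,R_{n-1}$. We make no claim about speeds outside Assumption \ref{ass}.
\end{remark}

The pinching estimate of \cite{LWZ} comes from the function $\kappa_1\kappa_2-1-\eps F^2$. We instead add a small multiple of $\log\kappa_1$ to the logarithm of the preserved quantity. This bounds $\kappa_1$ from below, and pinching follows. Roundness is proved by blow-up and the strong maximum principle for $\kappa_1/F$, following the Euclidean arguments of \cite{And07,AL16}.

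The examples in Theorem \ref{thmC} are thin bodies whose cross-sections move almost independently by a Euclidean flow. We make the middle section vanish first by giving it oscillations on many scales. The oscillations are laminates, a device from the calculus of variations \cite{KS86}. The difference here is that the flow weights the two phases of a laminate so as to preserve the mean of the speed, rather than by volume.

Section \ref{sec2} fixes notation, and Section \ref{sec3} proves two algebraic inequalities. The pinching estimate is in Section \ref{sec4}. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec5}, and Theorem \ref{thmC} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Symmetric functions}
We regard $F$ also as a function of symmetric matrices and denote derivatives by dots. At $\diag(\kappa)$ one has \cite[Theorem 5.1]{And07}
\begin{equation}\label{ddF}
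\ddot F(B,B)=\sum_{i,j}\ddot F^{ij}B_{ii}B_{jj}+\sum_{i\ne j}\frac{\dot F^i-\dot F^j}{\kappa_i-\kappa_j}B_{ij}^2,
\end{equation}
with the quotients extended by continuity. Put
\[
S_0=\sum_i\dot F^i,\qquad S_2=\sum_i\dot F^i\kappa_i^2,\qquad p_i=\dot F^i\kappa_i/F .
\]
Euler's identity gives $\sum p_i=1$. By \cite[Section 3]{LWZ}, Assumption \ref{ass} implies that $F_*(r)=1/F(r_1^{-1},\dots,r_n^{-1})$ is concave and that
\begin{equation}\label{basic}
p_1\le\dots\le p_n,\qquad F\ge(\kappa_1\cdots\kappa_n)^{1/n}.
\end{equation}
Concavity of $F_*$ (see \cite[Lemma 5]{AMZ13}) and $p_n\ge1/n$ give, respectively,
\begin{equation}\label{S2}
S_2\ge F^2,\qquad S_2\ge F\kappa_n/n .
\end{equation}
Moreover,
\begin{equation}\label{logconv}
\ddot F(B,B)\ge\frac1F\Big(\sum_i\dot F^iB_{ii}\Big)^2-\sum_{i,j}\frac{\dot F^i}{\kappa_j}B_{ij}^2 .
\end{equation}
For the diagonal part of $B$ this is Assumption \ref{ass}(ii) written out. For the other entries use \eqref{ddF} and
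\[
\frac{\dot F^i-\dot F^j}{\kappa_i-\kappa_j}+\frac{\dot F^i}{\kappa_j}=\frac{F(p_i-p_j)}{\kappa_j(\kappa_i-\kappa_j)}\ge0 .
\]

\subsection{Hypersurfaces in the Klein model}\label{klein}
The Klein model is the unit ball of $\R^{n+1}$ with the metric
\[
\bar g=\frac{|dY|^2}{1-|Y|^2}+\frac{\langle Y,dY\rangle^2}{(1-|Y|^2)^2}.
\]
Its geodesics are straight segments. Hence the boundary of a regular sublevel set $\{\Phi(\cdot,t)\le0\}$ has second fundamental form and inward speed
\begin{equation}\label{level}
h=\frac{D^2\Phi|_{\ker d\Phi}}{|d\Phi|_{\bar g}}\qquad\text{and}\qquad\frac{\partial_t\Phi}{|d\Phi|_{\bar g}},
\end{equation}
where $D$ is the Euclidean derivative. So on compact subsets of the ball, the curvatures $\kappa_i$ of a convex hypersurface are comparable to its Euclidean curvatures $\hat\kappa_i$. For $|Y|\le\frac12$ we have $|dY|^2\le\bar g\le2|dY|^2$ and $\kappa_i\ge\hat\kappa_i/2$.

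Let $s(\xi,t)$ be the Euclidean support function of $M_t$, and let $\tau[s]=\nabla^2s+sI$, with derivatives taken on the unit sphere. By \eqref{level}, the flow \eqref{flow} becomes
\begin{equation}\label{supp}
\partial_ts=-1/F_*\big(b^{1/2}\tau[s]\,b^{1/2}\big),
\end{equation}
where $b$ is the restriction of $\bar g$ to $\xi^\perp$ at $Y=s\xi+\nabla s$; compare \cite[Section 5]{AW18}. The right side is concave in $\nabla^2s$. Krylov's estimates \cite{Kry87} and Schauder theory therefore give:
\begin{itemize}
\item[(R)] If $Y$ stays in a compact set and $C^{-1}I\le\tau[s]\le CI$ on a time interval, then all derivatives of $s$ are bounded away from the initial time.
\end{itemize}
This holds uniformly for the rescaled equations in which $b$ is evaluated at $\eps Y$, $0\le\eps\le1$. The case $\eps=0$ is the Euclidean flow.

\subsection{Evolution equations}
Let $\LL=\partial_t-\dot F^{ij}\nabla_i\nabla_j$. We allow ambient curvature $-c$ with $c\in\{0,1\}$, and $c=1$ unless stated otherwise. Then (see \cite{And94,LWZ})
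\begin{align}
\LL F&=(S_2-cS_0)F,\label{evF}\\
\LL h^i_j&=\ddot F(\nabla^ih,\nabla_jh)+(S_2+cS_0)h^i_j-2cF\delta^i_j.\label{evh}
\end{align}
If $u$ is the distance from a fixed point of $\HH$ and $\chi=\sinh u\,\langle\partial_r,\nu\rangle$, then
\begin{equation}\label{evchi}
\LL\chi=S_2\chi-2F\cosh u .
\end{equation}

A \emph{lower support} of a continuous function $v$ at $(x_0,t_0)$ is a smooth function that equals $v$ there and is at most $v$ at nearby points with $t\le t_0$. A lower bound for $\LL v$ means that the bound holds for every lower support. The weak and strong minimum principles remain valid in this sense, since their proofs only compare with smooth barriers; see \cite{DL04}.

\section{Two inequalities for the speed}\label{sec3}

The lemmas of this section control the zero-order terms in Section \ref{sec4}.

\subsection{Functions satisfying Assumption \ref{ass}}

\begin{lemma}\label{lemA}
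If $F$ satisfies Assumption \ref{ass}, then
\[
\frac{S_2}{R_{n-1}}+S_0\ge F\Big(\frac1{\kappa_1}+\frac1{n-1}\sum_{i\ge2}\frac1{\kappa_i}\Big).
\]
\end{lemma}

\begin{proof}
Put $d=n-1$. By homogeneity we may assume $R_{n-1}=1$. Then $r=1/\kappa_1\ge1$ is the geometric mean of $\kappa_2,\dots,\kappa_n$, and the claim reads
\begin{equation}\label{claimA}
\sum_ip_i(\kappa_i+\kappa_i^{-1})\ge r+\frac1d\sum_{i\ge2}\kappa_i^{-1}.
\end{equation}
By \eqref{basic}, $p$ is a convex combination of the uniform distributions on the sets $\{j,\dots,n\}$. It suffices to treat these.

Let $j=1$, and let $\bar\kappa$ and $\bar\tau$ be the arithmetic means of $\kappa_i$ and $\kappa_i^{-1}$ over $i\ge2$. Then \eqref{claimA} says $d(\bar\kappa-r)\ge\bar\tau-r^{-1}$. With $a=\log r$ we have
\[
\sinh z\ge\sinh a+(z-a)\cosh a\qquad\text{for }z\ge-a .
\]
This holds for $z\ge0$ by convexity, at $z=-a$ because $\tanh a\le a$, and in between by concavity. Averaging over $z=\log\kappa_i$, $i\ge2$, gives $\bar\kappa-r\ge\bar\tau-r^{-1}$. Since $\bar\kappa\ge r$, the claim follows.

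Let $j\ge2$, let $\alpha=(j-2)/d$, and let $g$ be the geometric mean of $\kappa_j,\dots,\kappa_n$. Now \eqref{claimA} says that the mean of $\kappa_i+\alpha/\kappa_i$ over $i\ge j$ is at least $r+\frac1d\sum_{2\le i<j}\kappa_i^{-1}$. That mean is at least $g+\alpha/g$. For $2\le i<j$ we have $g^{-1}\le\kappa_i^{-1}\le r$, so for some $\theta_i\in[0,1]$
\[
\kappa_i^{-1}=r^{\theta_i}g^{\theta_i-1}\le\theta_ir+(1-\theta_i)/g .
\]
With $\beta=\frac1d\sum\theta_i$, it remains to show $g+\beta/g\ge(1+\beta)r$. The identity $r^d=\kappa_2\cdots\kappa_n$ gives $r^{1+\beta}=g^{1-\beta}$, so this is the weighted inequality of arithmetic and geometric means.
\end{proof}

\subsection{The $k$th mean curvature}
Let $F=E_k^{1/k}$ with $2\le k\le n-1$, and write $\lambda=\kappa_1$. We have
\[
nE_k(\kappa)=(n-k)E_k(\kappa_2,\dots,\kappa_n)+k\lambda E_{k-1}(\kappa_2,\dots,\kappa_n).
\]
Since $R_{k-1}\ge R_k$, this shows that $R_k\ge1$ implies \eqref{tube}. It also shows that $\psi(\lambda)=F(\lambda,\lambda^{-1},\dots,\lambda^{-1})$ satisfies
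\[
-\frac{\lambda\psi'}{\psi}=1-2w>0,\qquad w=\frac{\lambda^2}{n-k+k\lambda^2}.
\]
Define
\begin{equation}\label{GZ}
G=\log\frac F{\psi(\lambda)},\qquad Z=S_2-S_0+(1-2w)\Big(S_2+S_0-\frac{2F}\lambda\Big).
\end{equation}
Thus \eqref{tube} says $G\ge0$.

\begin{lemma}\label{lemB}
If $G\ge0$, then $e^G\le\kappa_1\kappa_n$ and $Z\ge0$. If also $\lambda\le1$, then $Z\ge\frac12(e^G-1)F/\lambda$.
\end{lemma}

\begin{proof}
Define $m\in[\kappa_2,\kappa_n]$ by $F(\lambda,m,\dots,m)=F(\kappa)$. Then $m\lambda\ge1$, so $F\le m\lambda\,\psi(\lambda)$ by monotonicity and homogeneity. Hence $e^G\le m\lambda\le\kappa_1\kappa_n$. If $\lambda\ge1$, then $S_2\ge S_0$ and
\begin{equation}\label{hconv}
S_2+S_0-2F/\kappa_1\ge\sum_i\dot F^i(\kappa_i-1)^2\ge0,
\end{equation}
so $Z\ge0$. From now on $\lambda\le1$, and therefore $w\le1/n$.

We claim that replacing $\kappa$ by $(\lambda,m,\dots,m)$ does not increase $Z$. We have
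\[
\frac{k\sigma_kZ}{2F}=(1-w)\big(\sigma_1\sigma_k-(k+1)\sigma_{k+1}\big)-w(n-k+1)\sigma_{k-1}-(1-2w)\frac{k\sigma_k}\lambda .
\]
If $\kappa\ne(\lambda,m,\dots,m)$, there are $a,b\ge2$ with $\kappa_a<m<\kappa_b$. Move these two entries towards each other at fixed $\sigma_k$ until one equals $m$. Along the way $u=\kappa_a+\kappa_b$ decreases, and $v=\kappa_a\kappa_b\ge\lambda m\ge1$. Let $s_j$ be the elementary symmetric polynomials of the other $n-2$ entries, so that $\sigma_j=s_j+us_{j-1}+vs_{j-2}$. Then $dv/du=-s_{k-1}/s_{k-2}$, and
\[
\frac{d\sigma_{k+1}}{du}=s_k-\frac{s_{k-1}^2}{s_{k-2}}\le0,\qquad
\frac{d\sigma_{k-1}}{du}\le s_{k-2}\le vs_{k-2}\le\sigma_k ,
\]
the first by Newton's inequality. Thus the $u$-derivative of $k\sigma_kZ/(2F)$ is at least $(1-(n-k+2)w)\sigma_k\ge0$. Finitely many such moves prove the claim.

At $(\lambda,m,\dots,m)$ we have $p_1=\lambda/((n-k)m+k\lambda)\le w$. Put $r=1/\lambda$ and $q(x)=(1-w)x-w/x-(1-2w)r$. Then
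\[
q(\lambda)=-(1-w)(r-\lambda),\qquad q(m)\ge w(r-\lambda)+(1-w)(m-r).
\]
Consequently
\begin{align*}
\frac Z{2F}&=p_1q(\lambda)+(1-p_1)q(m)\\
&\ge(w-p_1)(r-\lambda)+(1-p_1)(1-w)(m-r)\ge\frac{e^G-1}{4\lambda}.\qedhere
\end{align*}
\end{proof}

\section{Curvature pinching estimate}\label{sec4}

Let $F$ satisfy Assumption \ref{ass}, and let $M_t$, $t\in[0,T)$, be the maximal smooth strictly convex solution of \eqref{flow}. Comparison with an enclosing sphere gives $T<\infty$.

\begin{lemma}\label{lemk1}
Let $c\in\{0,1\}$ and let $\varphi$ be a lower support of $\kappa_1$. In a principal frame at the point of contact,
\begin{equation}\label{k1}
\begin{aligned}
\LL\varphi\ge{}&(S_2+cS_0)\kappa_1-2cF\\
&+\frac{(\nabla_1F)^2}F-\frac{\dot F^1}{\kappa_1}(\nabla_1\varphi)^2+2\sum_{j\ge2}\frac{\dot F^j}{\kappa_j}(\nabla_j\varphi)^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplicity of $\kappa_1$. By \cite[Lemma 5]{BCD17}, whose proof applies to any symmetric two-tensor, $\nabla_ih_{ab}=\delta_{ab}\nabla_i\varphi$ for $a,b\le\mu$, and
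\[
\nabla_i\nabla_i\varphi\le\nabla_i\nabla_ih_{11}-2\sum_{j>\mu}\frac{(\nabla_ih_{1j})^2}{\kappa_j-\kappa_1}.
\]
Also $\partial_t\varphi\ge\partial_th^1_1$. Put $B=\nabla_1h$. By \eqref{evh} and the Codazzi equation,
\[
\LL\varphi\ge(S_2+cS_0)\kappa_1-2cF+\ddot F(B,B)+2\sum_i\sum_{j>\mu}\frac{\dot F^iB_{ij}^2}{\kappa_j-\kappa_1}.
\]
Moreover $B_{1j}=\nabla_j\varphi$ for all $j$, and $B_{ij}=0$ if $2\le j\le\mu$. By \eqref{ddF}, for each $j>\mu$ the entries $B_{1j}=B_{j1}$ contribute exactly $2\dot F^j(\nabla_j\varphi)^2/(\kappa_j-\kappa_1)$ to the last two terms. By \eqref{logconv}, the remaining entries contribute at least
\[
\frac{(\nabla_1F)^2}F-\frac{\dot F^1}{\kappa_1}B_{11}^2+\sum_{i,j>\mu}\dot F^i\Big(\frac2{\kappa_j-\kappa_1}-\frac1{\kappa_j}\Big)B_{ij}^2 .
\]
The last sum is nonnegative, and \eqref{k1} follows.
\end{proof}

The negative gradient term in \eqref{k1} is cancelled on passing to $\log\varphi$. Hence, for smooth $v$ and smooth concave $\theta$ with $\theta'>0$,
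\begin{equation}\label{chain}
\LL\big(v+\theta(\log\kappa_1)\big)\ge\LL v+\theta'(\log\kappa_1)\,\big(S_2+S_0-2F/\kappa_1\big).
\end{equation}

\begin{proposition}\label{preserve}
Let $G=\log R_{n-1}$ in the setting of Theorem \ref{thmA}, and let $G$ be given by \eqref{GZ} in the setting of Theorem \ref{thmB}. Then $G>0$ for $t>0$, and there are $\gamma,c_1>0$ such that $\kappa_1^{1+\gamma}\kappa_n\ge c_1$ on $[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{evh}, the gradient terms in $\LL\log E_n$ are
\[
\sum_a\frac{\ddot F(\nabla_ah,\nabla_ah)}{\kappa_a}+\sum_{i,a,b}\frac{\dot F^i(\nabla_ih_{ab})^2}{\kappa_a\kappa_b}.
\]
This is nonnegative by \eqref{logconv} and the Codazzi equation. So
\[
\LL\log E_n\ge n(S_2+S_0)-2F\sum_i\kappa_i^{-1}.
\]
In the first setting $G=\frac1{n-1}\log E_n+\frac{n-2}{n-1}\log\kappa_1$, and we put $Z=2(1-e^{-G})S_2$. Then \eqref{chain} and Lemma \ref{lemA} give, for every $\gamma\ge0$,
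\begin{equation}\label{LG}
\LL(G+\gamma\log\kappa_1)\ge Z+\gamma\big(S_2+S_0-2F/\kappa_1\big).
\end{equation}
In the second setting \eqref{LG} holds with $Z$ as in \eqref{GZ}. Indeed, $\LL\log F\ge S_2-S_0$, and $\theta(z)=-\log\psi(e^z)$ is concave with $\theta'=1-2w$.

In both settings $Z$ is a locally Lipschitz function of $\kappa$ and is nonnegative where $G\ge0$. Also $\frac d{da}G(e^a\kappa)\ge1$. Comparing $\kappa$ with its multiple on $\{G=0\}$, we get $Z\ge-C|G|$ on compact time intervals. So $G\ge0$ is preserved, and $\LL G\ge0$. At a point where $M_t$ touches an enclosing sphere, all $\kappa_i>1$ and hence $G>0$. The strong minimum principle now gives $G>0$ for $t>0$, and $G\ge\delta>0$ on $[T/2,T)$.

On this interval $Z\ge2\gamma F/\kappa_1$ wherever $\kappa_1\le1$, for some $\gamma>0$. In the first setting this follows from \eqref{S2} and $\kappa_1\kappa_n\ge1$, and in the second from Lemma \ref{lemB}. Where $\kappa_1\ge1$ we have \eqref{hconv}. Thus the right side of \eqref{LG} is nonnegative, and $G+\gamma\log\kappa_1$ is bounded below. Finally, $e^G\le\kappa_1\kappa_n$ in both settings.
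\end{proof}

\begin{proposition}\label{pinch}
In both settings there is a constant $C$ such that $\kappa_1\ge C^{-1}$ and $\kappa_n\le C\kappa_1$ on $[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{chain}, \eqref{S2} and Proposition \ref{preserve},
\[
\LL\log\kappa_1\ge\frac F{\kappa_1}\Big(\frac{c_1}{n\kappa_1^{\gamma}}-2\Big).
\]
This is positive when $\kappa_1$ is small. Hence $\kappa_1\ge2a$ for some constant $a>0$.

Choose $\eps\in(0,a^2/2)$ with $\eps F<a$ on $M_0$. We claim that $\kappa_1>a+\eps F$ for all time. At a first point of equality, $\varphi=a+\eps F$ is a lower support of $\kappa_1$, and $a\le\eps F\le\kappa_1$. The gradient terms in \eqref{k1} then have nonnegative sum, because $\eps^2\dot F^1/\kappa_1\le\eps^2F/\kappa_1^2\le1/F$. By \eqref{evF},
\[
\eps FS_2\ge\LL\varphi\ge S_2(a+\eps F)-2F .
\]
With \eqref{S2} this gives $2\ge aF\ge a^2/\eps$, a contradiction. Therefore $\kappa_1\ge\eps F\ge\eps(\kappa_1^{n-1}\kappa_n)^{1/n}$ by \eqref{basic}, that is, $\kappa_n\le\eps^{-n}\kappa_1$.
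\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec5}

\subsection{Contraction to a point}
This step follows \cite{Tso85,And94}. Let $\rho_-(t)$ and $\rho_+(t)$ be the inner and outer radii of $M_t$. For a closed convex Euclidean hypersurface, a bound on $\hat\kappa_n/\hat\kappa_1$ gives a bound on the ratio of these radii \cite[Theorem 5.1]{And94}. Since $M_t$ stays inside $M_0$, Section \ref{klein} and Proposition \ref{pinch} give $\rho_+\le C\rho_-$.

Fix $t_1<T$. Define $\chi$ with respect to the centre of an inball of $M_{t_1}$, and put $\beta=\frac12\sinh\rho_-(t_1)$. Convexity gives $\chi\ge2\beta$ on $[0,t_1]$. If the maximum of $F/(\chi-\beta)$ over $[0,t_1]$ is attained at a positive time, then there \eqref{evF}, \eqref{evchi} and \eqref{S2} give
\[
0\le S_2-\frac{S_2\chi-2F\cosh u}{\chi-\beta}\le\frac{2F\cosh u-\beta F^2}{\chi-\beta}.
\]
In either case $F/(\chi-\beta)\le C\beta^{-2}$. Since $\chi\le\sinh(2\rho_+(t_1))$ on $M_{t_1}$, we obtain $F\le C/\rho_-(t_1)$ there.

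If $\rho_-$ had a positive lower bound, then Proposition \ref{pinch} and (R) would extend the solution past $T$. So $\rho_\pm\to0$, and $M_t$ converges to a point $p$. Comparison with spheres gives $\rho_-\le\Theta\le\rho_+$, so both radii are comparable to $\Theta\sim\sqrt{2(T-t)}$.

Now let $t_1$ be close to $T$ and $\Theta_1=\Theta(t_1)$. For $t\in[t_1-\Theta_1^2,t_1]$, write $M_t$ as a radial graph about the centre of an inball of $M_{t_1}$. After parabolic rescaling by $\Theta_1^{-1}$, the graph functions are bounded in $C^2$ and bounded away from zero. By pinching, \eqref{evF} becomes a uniformly parabolic linear equation with bounded coefficients on $\mathbb S^n\times[-1,0]$. Since $\max_{M_t}F\ge\coth\rho_+(t)$, the Krylov--Safonov Harnack inequality \cite{Kry87} gives $F\ge(C\Theta_1)^{-1}$ on $M_{t_1}$. Thus
\begin{equation}\label{twosided}
C^{-1}\le\Theta\kappa_i\le C\qquad\text{on }[0,T).
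\end{equation}

\subsection{Convergence of the rescaled flow}
Let $\eta$ be a lower support of $\log(\kappa_1/F)$, and put $b_i=\nabla_i\log F$. Applying \eqref{k1} to $\varphi=Fe^\eta$ and using \eqref{evF}, we find
\begin{equation}\label{ratio}
\LL\eta\ge-\frac{2cF}{\kappa_1}+\Big(\frac F{\kappa_1}-\dot F^1\Big)b_1^2+2\sum_{j\ge2}\dot F^j\Big(\frac{\kappa_1}{\kappa_j}(b_j+\nabla_j\eta)^2+b_j\nabla_j\eta\Big).
\end{equation}
Here $F/\kappa_1>\dot F^1$ by Euler's identity. Since $F/\kappa_1$ is bounded, the function $\min_{M_t}\log(\kappa_1/F)+Ct$ is nondecreasing. Hence $\min_{M_t}\kappa_1/F$ has a limit $\omega\in(0,1]$ as $t\to T$.

Centre the Klein model at $p$. Given $t_j\to T$, put $\Theta_j=\Theta(t_j)$ and
\[
s_j(\xi,t)=\Theta_j^{-1}s(\xi,T+\Theta_j^2t).
\]
By \eqref{twosided} and (R), a subsequence converges smoothly on compact subsets of $\mathbb S^n\times(-\infty,0)$ to a strictly convex solution $s_\infty$ of the Euclidean flow. It satisfies $0\le s_\infty\le C\sqrt{-t}$, and $\min\kappa_1/F=\omega$ at every time.

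By \eqref{ratio} with $c=0$ and the strong minimum principle, $\kappa_1/F\equiv\omega$ on the limit. We may then take $\eta=\log\omega$ in \eqref{ratio} at every point, which gives $\nabla F=0$. So $\partial_ts_\infty$ is independent of $\xi$. Since $s_\infty\to0$ as $t\to0$, the same is true of $s_\infty$, and hence $s_\infty=\sqrt{-2t}$.

Now $(t_j-T)/\Theta_j^2\to-\frac12$, and the sequence $t_j$ was arbitrary. Therefore $s(\cdot,t)/\Theta(t)\to1$ smoothly, and so does $u(\cdot,t)/\Theta(t)$. Together with Proposition \ref{preserve}, this proves Theorems \ref{thmA} and \ref{thmB}. \qed

\section{Proof of Theorem \ref{thmC}}\label{sec6}

Let $F=E_k^{1/k}$ and $2\le k\le d=n-1$. For a positive definite $d\times d$ matrix $A$ put $f(A)=F(0\oplus A)$, a constant multiple of $E_k^{1/k}(A)$. Let $\mathcal K$ be the set of smooth functions $s$ on $\mathbb S^d$ with $\tau[s]>0$, and put $A[s]=\tau[s]^{-1}$. Each $s\in\mathcal K$ is the support function of a convex body in $\R^n$, which we evolve by
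\begin{equation}\label{slice}
\partial_ts=-f(A[s]).
\end{equation}
We use the following facts from \cite{And94,And07}. The solution is smooth and strictly convex until it shrinks to a point at a time $\TT(s)$, and $\TT(as)=a^2\TT(s)$. The minimum of $f$ does not decrease, and the pinching ratio is bounded in terms of its initial value. The speed is bounded in terms of its initial maximum, the initial diameter and the current inner radius.

Let $U_s(t)$ be the solution operator from time $0$ to time $t$ of the linearized equation
\begin{equation}\label{lin}
\partial_tv=a^{ij}(\nabla_i\nabla_jv+v\delta_{ij}),\qquad (a^{ij})=A\dot fA>0 .
\end{equation}
It preserves positivity. The speed $f(A[s(t)])=-\partial_ts$ solves \eqref{lin}.

The first two subsections prove the following statement.

\begin{proposition}\label{section}
For every $N>0$ there are $s\in\mathcal K$, $\ell\in C^\infty(\mathbb S^d)$ and $t_0\in(0,\TT(s))$ such that
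\[
\ell\,E_{k-1}^{1/(k-1)}(A[s])>N\qquad\text{and}\qquad U_s(t_0)(s-\ell)>0 .
\]
\end{proposition}

\subsection{Lamination}
Let $\mathcal C$ be the class of functions from positive definite $d\times d$ matrices to $[0,\infty)$ that are upper semicontinuous, $O(d)$-invariant and homogeneous of degree $-1$. For $\Xi\in\mathcal C$ define
\begin{equation}\label{flat}
\Xi^\flat(A)=\inf\big\{\theta\,\Xi(A_-)+(1-\theta)\,\Xi(A_+)\big\}.
\end{equation}
The infimum is over all positive definite $A_\pm=A\pm t_\pm e\otimes e$ with $t_\pm>0$ and $e\neq0$, and $\theta\in(0,1)$ is determined by
\[
\theta f(A_-)+(1-\theta)f(A_+)=f(A).
\]
An infimum of upper semicontinuous functions defined on open sets is upper semicontinuous, so $\Xi^\flat\in\mathcal C$. Letting $t_\pm\to0$ gives $\Xi^\flat\le\Xi$. Put
\[
\Xi_0=NE_{k-1}^{-1/(k-1)},\qquad\Xi_{j+1}=\Xi_j^\flat .
\]

\begin{lemma}\label{hull}
$\Xi_j(I)\to0$ as $j\to\infty$.
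\end{lemma}

\begin{proof}
Let $\Xi_\infty=\lim\Xi_j$. By \eqref{flat}, along each ray $A+te\otimes e$ it is a convex function of $f$. As $t\to\infty$ we have $f\to\infty$, while $\Xi_\infty\le\Xi_0$ stays bounded. So $\Xi_\infty$ is nonincreasing along these rays. With homogeneity this gives
\begin{equation}\label{mono}
A\le\mu A'\quad\Longrightarrow\quad\Xi_\infty(A')\le\mu\,\Xi_\infty(A).
\end{equation}
For a positive definite matrix $B$ of size $k-1$, let
\[
W(B)=\lim_{\delta\downarrow0}\Xi_\infty(B\oplus\delta I).
\]
The limit is increasing, and it is finite because $E_{k-1}(B\oplus0)>0$. The function $W$ also satisfies \eqref{mono} and has degree $-1$.

If positive definite matrices $A_\eps$ tend to $B\oplus0$, then $\Xi_\infty(A_\eps)\to W(B)$. Indeed, after a rotation $A_\eps$ lies between $\mu^{-1}(B\oplus\delta I)$ and $\mu(B\oplus\delta'I)$, with $\mu\to1$ and $\delta,\delta'\to0$. We apply this to
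\[
A_\eps(x)=B\oplus0+\eps^3I+x^k(e+\eps e_k)\otimes(e+\eps e_k),\qquad e\in\R^{k-1},\ x\ge0 .
\]
Here $\sigma_k(A_\eps(x))=\eps^2x^k\det B+O(\eps^3)$. So $\eps^{-2/k}f(A_\eps(x))$ tends to a positive multiple of $x$. It follows that
\[
q(x)=W(B+x^ke\otimes e)
\]
is convex on $[0,\infty)$. By \eqref{mono}, $q(0)\ge q(x)\ge q(0)/(1+Cx^k)$. Since $k\ge2$, we get $q'(0)=0$, and therefore $q$ is constant.

Adding rank-one matrices one at a time gives $W(B)=W(2B)=\frac12W(B)$. Hence $W=0$, and $\Xi_\infty(I)\le W(I)=0$.
\end{proof}

\subsection{Oscillating cross-sections}
Say that $\Xi\in\mathcal C$ has \emph{property} (P) if there are $s\in\mathcal K$, a smooth $\ell>\Xi(A[s])$ and $t_0\in(0,\TT(s))$ with $U_s(t_0)(s-\ell)>0$. By Lemma \ref{hull}, $\Xi_j$ has property (P) for large $j$, with $s=1$ and $\ell=\frac12$. Proposition \ref{section} says that $\Xi_0$ has property (P). It therefore follows from $j$ applications of the next lemma.

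\begin{lemma}
If $\Xi^\flat$ has property {\rm(P)}, then so does $\Xi$.
\end{lemma}

\begin{proof}
Let $s,\ell,t_0$ be the data for $\Xi^\flat$. Write $\tau=\tau[s]$, $A=A[s]$ and $U=U_s$.

\emph{Step 1: local splitting.} At a point $\xi_0$, choose $A_\pm$ so that the mean in \eqref{flat} is less than $\ell(\xi_0)$. With
\[
\beta=\frac{\Xi(A_+)-\Xi(A_-)}{f(A_+)-f(A_-)},
\]
both numbers $\Xi(A_\pm)-\beta(f(A_\pm)-f(A))$ equal this mean. By the Sherman--Morrison formula, $A_\pm^{-1}=\tau+\alpha^\pm v\otimes v$ for a unit vector $v\perp\xi_0$ and numbers $\alpha^+<0<\alpha^-$. The function $x(\xi)=\langle v,\xi\rangle$ vanishes at $\xi_0$ and has gradient $v$ there.

By upper semicontinuity and compactness, we obtain geodesic balls $B_1,\dots,B_J$ covering $\mathbb S^d$, data $x_j,\beta_j,\alpha_j^\pm$, and $\varrho>0$ with the following properties. On $B_j$ we have $|x_j|\le\frac12$, the two tensors $\tau+\alpha_j^\pm dx_j^2$ are at least $2\varrho I$, and
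\begin{equation}\label{local}
\Xi(\tilde\tau^{-1})<\ell+\beta_j\big(f(\tilde\tau^{-1})-f(A)\big)
\end{equation}
whenever $\tilde\tau$ is within $\varrho$ of one of them.

\emph{Step 2: the perturbation.} The open sets $V_j=B_j\setminus\bigcup_{i<j}\overline{B_i}$ are disjoint, and their union has full measure. Take cutoff functions $\eta_j\in C_c^\infty(V_j)$ with values in $[0,1]$, and a smooth $\zeta\ge0$ that equals $1$ outside $\bigcup_j\{\eta_j=1\}$. We can make $\int\zeta$ as small as we like. These functions are fixed before $\eps$ below.

Let $\eps$ be small and $\varsigma=e^{-1/\eps}$. Choose smooth $\eps$-periodic functions $w_j$ on $\R$ with $\alpha_j^+\le w_j''\le\alpha_j^-$ and $|w_j|+|w_j'|\le C\eps$, such that $w_j''\in\{\alpha_j^+,\alpha_j^-\}$ outside two intervals of length $\varsigma$ in each period. Put $\tilde s=s+\sum_j\eta_jw_j(x_j)$. Then
\[
\tau[\tilde s]=\tau+\sum_j\eta_jw_j''(x_j)\,dx_j^2+O(\eps).
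\]
So for small $\eps$ we have $\tilde s\in\mathcal K$, with positive two-sided bounds on $\tau[\tilde s]$ that depend neither on $\eps$ nor on the cutoffs.

Write $f_t$ and $\tilde f_t$ for the speeds at time $t$ of the solutions starting from $s$ and $\tilde s$, and put $\beta=\sum\beta_j\eta_j$. By \eqref{local},
\begin{equation}\label{good}
\Xi(A[\tilde s])<\ell+\beta(\tilde f_0-f_0)
\end{equation}
outside $\{\zeta=1\}$ and outside $O(1/\eps)$ bands $\{|x_j-a|\le\varsigma\}$ with $|a|\le\frac12$. Everywhere, \eqref{good} holds after adding to its right side a constant $C_0$ that is independent of $\eps$ and of the cutoffs. Since $U(t_0)$ has a bounded kernel, we can fix the cutoffs so that
\begin{equation}\label{margin}
U(t_0)(s-\ell-C_0\zeta)>0 .
\end{equation}

\emph{Step 3: the limit $\eps\to0$.} Comparison with dilations of the solution $s(t)$ shows that $\TT(\tilde s)>t_0$ and that $\tilde s(t)\to s(t)$ uniformly on $[0,t_0]$. The facts recalled after \eqref{slice} give uniform positive two-sided bounds for $\tau[\tilde s(t)]$ on $[0,t_0]$. So the coefficients of $\tilde U=U_{\tilde s}$ are uniformly elliptic and bounded. By (R), $\tilde s(t)\to s(t)$ smoothly on $[t,t_0]$ for each $t>0$.

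We claim that for every smooth $\varphi$,
\begin{equation}\label{weak}
\tilde U(t_0)(\varphi+\beta\tilde f_0)\to U(t_0)(\varphi+\beta f_0)\quad\text{uniformly.}
\end{equation}
The maximum principle gives $|\tilde U(t)v-v|\le Ct\|v\|_{C^2}$. For any $\xi_0$ and $t>0$,
\[
\big|\varphi+\beta\tilde f_0-\varphi(\xi_0)-\beta(\xi_0)\tilde f_0\big|\le C\big(\sqrt t+|\xi-\xi_0|^2/\sqrt t\,\big).
\]
Apply $\tilde U(t)$, evaluate at $\xi_0$, and use $\tilde U(t)\tilde f_0=\tilde f_t$. The result is
\[
\big|\tilde U(t)(\varphi+\beta\tilde f_0)-\varphi-\beta\tilde f_t\big|\le C\sqrt t .
\]
The same estimate holds without tildes, and $\tilde f_t\to f_t$. So at time $t$ the two solutions in \eqref{weak} differ by at most $C\sqrt t+o(1)$. Since the coefficients converge on $[t,t_0]$, the same is true at time $t_0$. As $t$ is arbitrary, \eqref{weak} follows.

\emph{Step 4: the bands.} For one band put $z=x_j-a$, $\vartheta=t+\varsigma^2$ and
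\[
b=(\varsigma^2/\vartheta)^\gamma\exp\big(1+\Lambda t-\mu z^2/\vartheta\big),\qquad 0<\mu\le1 .
\]
Then $b(\cdot,0)\ge1$ on the band. Let $\tilde a^{pq}$ be the coefficients of $\tilde U$, and put $a_0=\tilde a^{pq}\nabla_px_j\nabla_qx_j$. Since $\nabla^2x_j=-x_jI$,
\begin{align*}
\frac{\partial_tb-\tilde a^{pq}\tau[b]_{pq}}b
&=\Lambda-\tr\tilde a+\frac{2\mu a_0-\gamma}\vartheta+\frac{\mu(1-4\mu a_0)z^2}{\vartheta^2}-\frac{2\mu zx_j\tr\tilde a}\vartheta\\
&\ge\frac1\vartheta\Big(2\mu a_0+\frac{\mu z^2}{2\vartheta}-\gamma\Big)
\end{align*}
for small $\mu$ and large $\Lambda$. Either $|z|\ge\frac14$, or $|\nabla x_j|^2=1-x_j^2\ge\frac7{16}$ and $a_0$ is bounded below. So for a small $\gamma>0$ independent of $\eps$, $b$ is a supersolution on $[0,t_0]$, and $\tilde U(t_0)b(\cdot,0)\le C\varsigma^{2\gamma}$. Let $b_*$ be the sum of the functions $b(\cdot,0)$ over all bands. Then $0\le\tilde U(t_0)b_*\le C\varsigma^{2\gamma}/\eps\to0$.

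\emph{Step 5: conclusion.} The smooth function
\[
\tilde\ell=\ell+\beta(\tilde f_0-f_0)+C_0(\zeta+b_*)
\]
exceeds $\Xi(A[\tilde s])$ everywhere. By Steps 3 and 4, $\tilde U(t_0)(\tilde s-\tilde\ell)$ converges uniformly to the left side of \eqref{margin}. It is therefore positive for small $\eps$.
\end{proof}

\subsection{The initial hypersurface}
Take $s,\ell,t_0$ from Proposition \ref{section}, and let $K\subset\R^n$ be the body with support function $s$. Write $K=\{\phi\le0\}$ with $\phi$ smooth and uniformly convex on $\R^n$. Such a \emph{defining function} is obtained by smoothing the squared gauge function near its minimum, and this can be done smoothly in families. Choose a smooth $L>0$ on $\R^n$ with $L=\ell(\nu)|D\phi|$ on $\partial K$. For $(x,y)\in\R\times\R^n$ put
\[
\Psi=\phi(y)+\tfrac12x^2L(y)+\omega(x),\qquad\DD=\{|x|\le2a,\ \Psi\le0\}.
\]
Here $a\in(0,\frac18)$, and $\omega$ is smooth, even and convex, with $\omega=0$ on $[-a,a]$ and $\omega(2a)>-\min\phi$. If $a$ is small, then
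\begin{equation}\label{hess}
D^2\Psi\ge\tfrac12\diag(L+\omega'',D^2\phi)\qquad\text{on }[-2a,2a]\times K .
\end{equation}
So $\DD$ is a convex body with smooth strictly convex boundary.

We can choose $a$ and $\omega$ so that on $\partial\DD$
\begin{equation}\label{cond}
(L+\omega'')\,E_{k-1}^{1/(k-1)}(D^2\phi|_P)>N|D_y\Psi|^2
\end{equation}
for every hyperplane $P\subset\R^n$ orthogonal to $D_y\Psi$. Indeed, at $x=0$ and $y\in\partial K$ this is the first inequality of Proposition \ref{section}. By continuity there is $\delta>0$ such that \eqref{cond} holds without the term $\omega''$ when $|x|\le\delta$ and $-2\delta\le\phi\le0$. For small $a$, this covers all points of $\partial\DD$ with $\omega\le\delta$. Also, \eqref{cond} holds wherever $\omega''\ge C_1$, for a constant $C_1$ independent of $\omega$. It remains to let $\omega''$ increase from $0$ to $C_1$ on so short an interval that $\omega\le\delta$ there, and to keep it at least $C_1$ afterwards.

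Let $M_0$ be the boundary of $\{(x,\eps y):(x,y)\in\DD\}$ in the Klein model. Put $Q=|D_y\Psi|^2+\eps^2\Psi_x^2$. For small $\eps$, \eqref{hess} and Cauchy's interlacing theorem, applied to the tangent subspace $\{0\}\times P$, give
\[
\hat\kappa_1\ge\frac{\eps(L+\omega'')}{2\sqrt Q},\qquad
E_{k-1}^{1/(k-1)}(\hat\kappa_2,\dots,\hat\kappa_n)\ge\frac{E_{k-1}^{1/(k-1)}(D^2\phi|_P)}{2\eps\sqrt Q}.
\]
By \eqref{cond} and $\kappa_i\ge\hat\kappa_i/2$, we get $R_{k-1}>N/16$ on $M_0$ for small $\eps$. This suffices, since $N$ is arbitrary.

For small $x$, the slice $\DD_x=\{y:(x,y)\in\DD\}$ has support function $s_x=s-\frac12x^2\ell+O(x^4)$. Thus
\[
(1-x^2)^{-1/2}s_x=s+\tfrac12x^2(s-\ell)+O(x^4)
\]
in every $C^m$ norm. At time $t_0$, the solution of \eqref{slice} with these initial data equals $s(t_0)+\frac12x^2U_s(t_0)(s-\ell)+O(x^4)$. For small $x\ne0$ it strictly encloses $s(t_0)$, so it lives strictly longer. We can therefore fix $x_0\in(0,a)$ and $t_*$ with
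\begin{equation}\label{times}
\TT(s)<t_*<\frac{\TT(s_{x_0})}{1-x_0^2}.
\end{equation}

\subsection{Barriers}
Let $M_t=\partial\Omega_t$ be the maximal smooth solution of \eqref{kflow} with curvatures in $\Gamma_k$. It moves inwards. It stays embedded, because two mean convex sheets cannot touch from the inside. From now on $(x,y,t)$ denotes the point $(x,\eps y)$ at time $\eps^2t$, so that $\Omega_t\subset\DD$. All barriers below are independent of $\eps$.

Let $\Phi(x,y,t)$ be smooth with regular zero sets. In the original variables, $\eps^2\Phi$ has time derivative $\Phi_t$ and Euclidean Hessian $\diag(0,D_y^2\Phi)+O(\eps)$. Let $B_\eps$ be the endomorphism of the tangent space of the zero set that represents this Hessian with respect to $\bar g$. By \eqref{level} and the monotonicity of $F$ on $\Gamma_k$, at a first contact of the zero set with $M_t$ the following hold:
\begin{enumerate}
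\item[(a)] if $\{\Phi\le0\}\subset\overline{\Omega_t}$, then $\Phi_t\le F(B_\eps)$;
\item[(b)] if $\Omega_t\subset\{\Phi\le0\}$, then $\Phi_t>0$, and $\Phi_t\ge F(B_\eps)$ provided $B_\eps\in\Gamma_k$.
\end{enumerate}
Where $D_y\Phi\ne0$, the tangent space tends to $\R\times(D_y\Phi)^\perp$ as $\eps\to0$. So on compact sets where $D_y\Phi\ne0$ and $D_y^2\Phi>0$, we have $B_\eps\in\Gamma_k$ for small $\eps$, because $k\le n-1$, and uniformly
\begin{equation}\label{limit}
F(B_\eps)\to(1-x^2)\,f\big(D_y^2\Phi|_{(D_y\Phi)^\perp}\big).
\end{equation}
Note also that a family $\{\phi(\cdot,t)\le0\}$ in $\R^n$ moves with speed $\mu f$ exactly when $\phi_t=\mu f(D^2\phi|_{(D\phi)^\perp})$ on its boundary.

\emph{The sides survive.} By \eqref{times}, there are $\mu>1-x_0^2$ and a body in the interior of $\DD_{x_0}$ whose flow with speed $\mu f$ is smooth on $[0,t_*]$. Let $\phi^-(y,t)$ be defining functions for this flow, and put
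\[
\Phi=\phi^-+\Lambda_1e^{\Lambda_2t}(x-x_0)^2 .
\]
On the zero set, $\Phi_t=\phi^-_t+\Lambda_2|\phi^-|$. Choose $\delta>0$ so that, for $|\phi^-|\le\delta$ and $|x-x_0|\le\delta$, we have $D\phi^-\ne0$ and $\phi^-_t$ exceeds the right side of \eqref{limit}. Choose $\Lambda_1$ so large that $\{\Phi\le0\}$ lies in $\{|x-x_0|\le\delta\}$, and lies in the interior of $\DD$ at $t=0$. Choose $\Lambda_2$ so large that $\Phi_t>|D^2\phi^-|+1$ on the part of the zero set where $|\phi^-|\ge\delta$.

Since $F(B_\eps)\le|D^2\phi^-|+O(\eps)$, we get $\Phi_t>F(B_\eps)$ on the whole zero set for small $\eps$. By (a), as long as the solution exists and $t\le t_*$, $\Omega_t$ contains a fixed ball centred on $\{x=x_0\}$. By symmetry the same holds at $-x_0$.

\emph{The middle becomes thin.} By \eqref{times}, there are $\mu<1$ and a body containing $\DD_0$ in its interior whose flow with speed $\mu f$ shrinks to a point $y_0$ before time $t_*$. Put $c_0=f(I)/2$. Choose a time $t_1$ shortly before extinction, and $\varrho>0$, such that the body at time $t_1$ lies in $\{|y-y_0|<\varrho\}$ and
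\[
t_2:=t_1+\varrho^2/c_0<t_* .
\]
Let $\phi^+$ be defining functions for this flow on $[0,t_1]$, and consider on $\DD$ the function
\[
\Phi=\phi^+-\Lambda_1e^{\Lambda_2t}x^2 ,
\]
with new constants. On its zero set $\phi^+\ge0$ and $\Phi_t=\phi^+_t-\Lambda_2\phi^+$. Choose $\delta>0$ so that $\phi^+_t$ is less than the right side of \eqref{limit} for $0\le\phi^+\le\delta$ and $|x|\le\delta$. Choose $\Lambda_1$ so that $\Phi<0$ on $\DD$ at $t=0$, and so that the zero set in $\DD$ lies in $\{|x|\le\delta\}$. Choose $\Lambda_2$ so that $\Phi_t<0$ on the part of it where $\phi^+\ge\delta$. By (b), for small $\eps$ we have $\Omega_t\subset\{\Phi\le0\}$ for $t\le t_1$.

\emph{The middle closes.} We finish with a hyperboloid, as is customary for mean curvature flow \cite[Chapter 3]{Eck04}. By compactness, for large $\Lambda_3$ the function
\[
\Phi'=|y-y_0|^2-\varrho^2-\Lambda_3x^2+c_0(t-t_1)
\]
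is negative at time $t_1$ on $\DD\cap\{\Phi(\cdot,t_1)\le0\}$. Its zero set is regular for $t<t_2$. The Hessian of $\eps^2\Phi'$ in the original variables is $\diag(-2\Lambda_3\eps^2,2I)$. Every tangent hyperplane meets $\{0\}\times\R^n$ in dimension at least $n-1$. So $B_\eps$ has $n-1$ eigenvalues that are at least $1$, and the remaining one is at least $-2\Lambda_3\eps^2$. For small $\eps$ this gives $B_\eps\in\Gamma_k$ and $F(B_\eps)>c_0=\Phi'_t$. By (b), $\Omega_t\subset\{\Phi'\le0\}$ for $t_1\le t<t_2$, as long as the solution exists.

Suppose that the solution existed at time $t_2$. The set $\{\Phi'(\cdot,t_2)\le0\}$ meets $\{x=0\}$ in a single point, so the open set $\Omega_{t_2}$ would miss this hyperplane. But $\Omega_{t_2}$ is connected and contains points with $x=\pm x_0$, a contradiction. Hence the smooth solution ends by time $t_2<t_*$, and it encloses a fixed ball throughout. This proves Theorem \ref{thmC}. \qed

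\end{document}
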